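\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\dd}{\operatorname{\mathsf{D}}}
\newcommand{\db}{\operatorname{\mathsf{D^b}}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Ext}{\operatorname{Ext}}
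\newcommand{\height}{\operatorname{ht}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ltensor}{\otimes^{\mathbf{L}}}
\newcommand{\rhom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\rg}{\mathbf{R}\Gamma}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\begin{document}
\title[A direct proof of Faltings' annihilator theorem]{A direct proof of Faltings' annihilator theorem\\ over CM-excellent rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Takahashi's theorem that Faltings' annihilator theorem holds for complexes over a CM-excellent ring.
It uses neither Kawasaki's theorem for modules nor the finiteness of Cousin cohomology.
The same argument classifies the $t$-structures of the bounded derived category of such a ring, with no restriction on the Krull dimension.
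\end{abstract}
\maketitle

\section{Introduction}

A commutative noetherian ring $R$ is called {\em CM-excellent}, in the terminology of \v{C}esnavi\v{c}ius \cite{C}, when it has the following properties, which are those considered by Kawasaki \cite{K,K2}.
\begin{enumerate}[\quad(C1)]
\item
$R$ is universally catenary.
\item
Every local ring $R_\p$ has Cohen--Macaulay formal fibers.
\item
Every $R$-algebra of finite type has open Cohen--Macaulay locus.
\end{enumerate}
Excellent rings and quotients of Cohen--Macaulay rings are examples.

Write $\db(R)$ for the bounded derived category of finitely generated $R$-modules.
Our main purpose is to give a simple proof of the following result of Takahashi \cite[Theorem 1.1]{T}, {\em Faltings' annihilator theorem} for complexes.

\begin{thm}[Theorem \ref{main}]\label{i1}
Suppose that $R$ is CM-excellent.
For $X\in\db(R)$, $n\in\ZZ$ and specialization-closed subsets $Y,Z$ of $\spec R$, the following are equivalent.
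\begin{enumerate}[\rm(1)]
\item
$\height\p/\q+\depth X_\q\ge n$ whenever $\p,\q$ are prime ideals with $Z\ni\p\supseteq\q\notin Y$.
\item
$\HH_Z^{<n}(X)$ is annihilated by an ideal $\bb$ with $\V(\bb)\subseteq Y$.
\end{enumerate}
Moreover, the ideal $\bb$ can be chosen to depend only on $X$ and $Y$.
\end{thm}

\noindent
For modules, the equivalence is due to Faltings \cite{F} when $R$ has a dualizing complex or is a quotient of a regular ring, and to Kawasaki \cite{K} in general.
For complexes, Divaani-Aazar and Rahro Zargar \cite{DZ} obtained it when $R$ has a dualizing complex and $Z\subseteq Y$.
The only earlier proof of the general case that we know has three layers.
The first is Kawasaki's theorem on the finiteness of Cousin cohomology \cite{K2}.
The second deduces the case of modules from it, by induction on the support and on the number of associated primes \cite{K}.
The third reduces complexes to modules, by a further noetherian induction involving maximal Cohen--Macaulay loci \cite{T}.

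We replace all three layers by one induction.
Condition (1) says that $f\ge n$ on $Z$, where
$$
f(\p)=\inf\{\height\p/\q+\depth X_\q\mid\p\supseteq\q\notin Y\}.
$$
Call $\p$ bad if $\depth X_\p<f(\p)$; all bad primes lie in $Y$.
At a generic point $\q$ of the closure of the bad set, the local cohomology of $X_\q$ in degrees less than $f(\q)$ has finite length.
We remove it, one socle element at a time, by taking cones of morphisms $(R/\q)[-d]\to X$.
This makes the closure of the bad set smaller.
After finitely many cones no prime is bad, and then $\HH_Z^{<n}$ vanishes.
The product of the primes $\q$ that were used is the ideal $\bb$.
Beyond elementary facts, the proof needs only Cohen's structure theorem, local duality over a regular local ring, and Ratliff's theorem on completions of universally catenary rings.

The cones just described also produce truncation triangles, and so we obtain the following theorem as well.

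\begin{thm}[Theorem \ref{class}]\label{i2}
Over any CM-excellent ring $R$, the aisles in $\db(R)$ are classified by the sp-filtrations of $\spec R$ that satisfy the weak Cousin condition.
\end{thm}

\noindent
This was proved by Alonso Tarr\'io, Jerem\'ias L\'opez and Saor\'in \cite{AJS} for rings with a dualizing complex, and by Takahashi \cite[Theorem 1.2]{T} for CM-excellent rings of finite Krull dimension.
The argument closest to ours is Deligne's construction of perverse coherent $t$-structures \cite{Be,AB}, from which we take the idea of truncating a complex by noetherian induction.
That construction uses a dualizing complex and a monotone function.
Here there is no dualizing complex, and the function $f$ above need not be monotone.

Section 2 lists the classical facts that we use.
Section 3 contains the proof of Theorem \ref{i1}, and Section 4 that of Theorem \ref{i2}.
No result of \cite{AJS,DZ,K,K2,T} is used in either proof.

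\section{Preliminaries}

In this section we fix notation and state the standard results needed later.

\begin{conv}
Rings are commutative and noetherian, and complexes are indexed cohomologically.
We regard $\db(R)$ as a full subcategory of the derived category $\dd(R)$ of all $R$-modules.
For a complex $X$, we write $\inf X$ and $\sup X$ for the infimum and supremum of $\{i\mid\HH^i(X)\ne0\}$; thus $\inf0=\infty$ and $\sup0=-\infty$.
The residue field of $R_\p$ is $\kappa(\p)$.
A subset $Z$ of $\spec R$ is {\em specialization-closed} if it is a union of closed subsets.
In this case $\Gamma_Z$ is the functor taking the largest submodule with support in $Z$, and $\HH_Z^i=\HH^i\rg_Z$.
We put $\HH_Z^{<n}=\bigoplus_{i<n}\HH_Z^i$ for $n\in\ZZ\cup\{\pm\infty\}$.
When $Z=\V(I)$ we use the subscript $I$.
\end{conv}

We first recall the depth of a complex and its elementary properties; see \cite{FI} for a general account.

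\begin{dfn}
Let $(R,\m,k)$ be local, and let $X\in\dd(R)$ satisfy $\inf X>-\infty$.
The {\em depth} of $X$ is
$$
\depth X=\inf\rg_\m(X)=\inf\rhom_R(k,X)\in\ZZ\cup\{\infty\}.
$$
\end{dfn}

\begin{rem}\label{depth}
Let $(R,\m,k)$ and $X$ be as above.
\begin{enumerate}[(1)]
\item
If $d=\depth X$ is finite, then $\alpha\mapsto\HH_\m^d(\alpha)$ is an isomorphism
$$
\Hom_{\dd(R)}(k[-d],X)\cong\Hom_R(k,\HH_\m^d(X))\ne0.
$$
Indeed, $\rhom_R(k,X)\cong\rhom_R(k,\rg_\m(X))$, and a nonzero $\m$-torsion module has nonzero socle.
\item
One has $\depth X\ge\inf X$, with equality if $\m$ is associated to the lowest nonzero cohomology module of $X$.
In an exact triangle, the depth of the middle term is at least the minimum of the depths of the outer terms.
\item
Let $R\to R'$ be a flat local homomorphism with closed fiber $F=R'/\m R'$, and let $X\in\db(R)$.
Then
$$
\depth(X\otimes_RR')=\depth X+\depth F.
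$$
This is read off from $\rhom_{R'}(l,X\otimes_RR')\cong\rhom_F(l,\rhom_R(k,X)\otimes_kF)$, where $l$ is the residue field of $R'$.
\end{enumerate}
\end{rem}

Next we state the three classical theorems on which the proof rests.

\begin{rem}\label{classical}
\begin{enumerate}[(1)]
\item
(Cohen \cite[Theorem 29.4]{M})
A complete local ring is a quotient of a regular local ring.
In particular, it is catenary.
\item
(Local duality \cite[Chapter V, Theorem 6.2]{H})
If $(S,\n)$ is a regular local ring of dimension $e$ and $M\in\db(S)$, then $\HH_\n^i(M)$ is the Matlis dual of $\Ext_S^{e-i}(M,S)$ for every $i$.
Recall that a module and its Matlis dual have the same annihilator and the same length.
\item
(Ratliff \cite[Theorem 31.7]{M})
If $R$ is a universally catenary local ring with completion $\widehat R$, then $\widehat R/\q\widehat R$ is equidimensional for every $\q\in\spec R$.
\end{enumerate}
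\end{rem}

\section{Proof of Faltings' annihilator theorem for complexes}

This section proves Theorem \ref{i1}.
We begin with three lemmas, all well known for modules, and then carry out the induction in Proposition \ref{key}.
The first lemma compares $\HH_Z$ with local cohomology at the points of $Z$.

\begin{lem}\label{points}
Let $Z\subseteq\spec R$ be specialization-closed, $X\in\db(R)$ and $n\in\ZZ$.
\begin{enumerate}[\rm(1)]
\item
If $b\in R$ annihilates $\HH_Z^{<n}(X)$ and $\p\in Z$, then a power of $b$ annihilates $\HH_{\p R_\p}^{<n}(X_\p)$.
\item
If $\depth X_\p\ge n$ for all $\p\in Z$, then $\HH_Z^{<n}(X)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The functor $\Gamma_Z$ preserves injective modules, and $\Gamma_\p\Gamma_Z=\Gamma_\p$ for $\p\in Z$.
So for $\p\in Z$ there is a spectral sequence
$$
E_2^{ij}=\HH_\p^i(\HH_Z^j(X))_\p\ \Longrightarrow\ \HH_{\p R_\p}^{i+j}(X_\p),
$$
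with $E_2^{ij}=0$ unless $i\ge0$ and $j\ge\inf X$.
This gives (1).
For (2), suppose that $j$ is the least integer with $\HH_Z^j(X)\ne0$, and take an associated prime $\p$ of this module.
Then $\p\in Z$ and $\HH_{\p R_\p}^j(X_\p)\cong E_2^{0j}\ne0$, so $j\ge n$.
\end{proof}

The second lemma concerns only the closed point of a local ring.
Its second part is Grothendieck's finiteness theorem in this special case, and the proof is the usual one; compare \cite[Expos\'e VIII]{SGA} and \cite{F2}.

\begin{lem}\label{local}
Let $(R,\m)$ be local, $X\in\db(R)$ and $n\in\ZZ$.
\begin{enumerate}[\rm(1)]
\item
If $\HH_\m^{<n}(X)$ is annihilated by an element outside a prime ideal $\q$, then $\depth X_\q+\dim R/\q\ge n$.
\item
Suppose that $R$ is universally catenary and has Cohen--Macaulay formal fibers.
If $\depth X_\q+\dim R/\q\ge n$ for all prime ideals $\q\ne\m$, then $\HH_\m^{<n}(X)$ has finite length.
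\end{enumerate}
\end{lem}

\begin{proof}
Write $\widehat R$ as a quotient of a regular local ring $S$ of dimension $e$, and put $\widehat X=X\otimes_R\widehat R$.
By local duality, $\HH_\m^{<n}(X)\cong\HH_{\m\widehat R}^{<n}(\widehat X)$ is the Matlis dual of the finitely generated $\widehat R$-module $N=\bigoplus_{j>e-n}\Ext_S^j(\widehat X,S)$.
Let $Q\in\spec\widehat R$ lie over $\q\in\spec R$.
The localization of $S$ at the preimage of $Q$ has dimension $e-\dim\widehat R/Q$, and local duality over it shows that $N_Q=0$ if and only if $\depth\widehat X_Q\ge n-\dim\widehat R/Q$.
By Remark \ref{depth}(3), this reads
\begin{equation}\label{dual}
N_Q=0\iff\depth X_\q+\depth(\widehat R_Q/\q\widehat R_Q)+\dim\widehat R/Q\ge n.
\end{equation}

(1) Choose a minimal prime $Q$ of $\q\widehat R$ with $\dim\widehat R/Q=\dim R/\q$.
It lies over $\q$ by flatness, and $\widehat R_Q/\q\widehat R_Q$ is artinian.
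The given element annihilates $N$ and is not in $Q$, so $N_Q=0$.
Now apply \eqref{dual}.

(2) Let $Q\ne\m\widehat R$; then $\q=Q\cap R\ne\m$.
The ring $\widehat R_Q/\q\widehat R_Q$ is Cohen--Macaulay, and $\widehat R/\q\widehat R$ is catenary and equidimensional by Remark \ref{classical}.
Therefore
$$
\depth(\widehat R_Q/\q\widehat R_Q)+\dim\widehat R/Q=\height Q/\q\widehat R+\dim\widehat R/Q=\dim R/\q,
$$
and \eqref{dual} gives $N_Q=0$.
Thus $N$ has finite length, and so has its Matlis dual.
\end{proof}

The third lemma says that the depth grows as expected on a dense open subset of $\V(\q)$.
For modules it goes back to \cite[6.10.6]{EGA}.

\begin{lem}\label{generic}
Let $X\in\db(R)$, and let $\q$ be a prime ideal such that $R/\q$ has open Cohen--Macaulay locus.
Then there is $s\in R\setminus\q$ such that $\depth X_\p\ge\depth X_\q+\height\p/\q$ for all $\p\in\V(\q)\setminus\V(s)$.
\end{lem}

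\begin{proof}
Let $K$ be the Koszul complex on a system of generators of $\q$, and put $L=\Hom_R(K,X)$.
For $\p\supseteq\q$ the complex $\kappa(\p)\otimes_RK$ has zero differential.
Hence $\rhom_{R_\p}(\kappa(\p),L_\p)$ is a finite direct sum of shifts $\rhom_{R_\p}(\kappa(\p),X_\p)[-j]$ with $j\ge0$, among which $j=0$ occurs.
So $\depth L_\p=\depth X_\p$.
Replacing $X$ by $L$, we may assume that $\q$ annihilates the cohomology of $X$.
Then $\depth X_\q=\inf X_\q$ by Remark \ref{depth}(2).

As $R/\q$ is a domain, we can choose $s\notin\q$ such that $(R/\q)_s$ is Cohen--Macaulay and all the modules $\HH^j(X)_s$ are free over it.
Let $\p\in\V(\q)\setminus\V(s)$.
If $\HH^j(X)_\p\ne0$, then $\HH^j(X)_\q\ne0$ by freeness, so $j\ge\depth X_\q$; moreover $\HH^j(X)_\p[-j]$ has depth $j+\height\p/\q$.
Since $X_\p$ is a finite iterated extension of these complexes, Remark \ref{depth}(2) gives the assertion.
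\end{proof}

We now introduce the operation by which a complex will be improved.
The word comonotone is taken from \cite{Be}.

\begin{dfn}\label{step}
Let $f:\spec R\to\ZZ\cup\{\pm\infty\}$ be a map.
\begin{enumerate}[(1)]
\item
We call $f$ {\em comonotone} if $f(\p)\le f(\q)+\height\p/\q$ for all prime ideals $\p\supseteq\q$.
\item
The {\em bad set} of $X\in\db(R)$ is $\B_f(X)=\{\p\in\spec R\mid\depth X_\p<f(\p)\}$.
\item
An {\em $f$-step} from $X$ to $X'$, with {\em center} $\q$, is an exact triangle
$$
(R/\q)[-d]\to X\to X'\rightsquigarrow
$$
in $\db(R)$ such that $\q\in\B_f(X)$ and $d=\depth X_\q$.
\end{enumerate}
\end{dfn}

\begin{rem}\label{stay}
An $f$-step with center $\q$ does not change the localizations outside $\V(\q)$, so $\B_f(X')\subseteq\B_f(X)\cup\V(\q)$.
Hence a specialization-closed set that contains $\B_f(X)$ contains all the centers and all the bad sets in any sequence of $f$-steps starting from $X$.
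\end{rem}

The following proposition is the heart of the paper.

\begin{prop}\label{key}
Let $R$ be CM-excellent and $f$ comonotone.
Then every $X\in\db(R)$ can be carried by finitely many $f$-steps to a complex whose bad set is empty.
\end{prop}

\begin{proof}
By noetherian induction on a closed subset $W$ of $\spec R$, we prove the assertion for all $X$ with $\B_f(X)\subseteq W$.
There is nothing to do if $W=\emptyset$.
Otherwise let $\V(\q)$ be an irreducible component of $W$, with $\q$ prime, and let $W'$ be the union of the other components.

A prime ideal $\q'\subsetneq\q$ is not in $W$, so
$$
\depth X_{\q'}+\height\q/\q'\ge f(\q')+\height\q/\q'\ge f(\q).
$$
By Lemma \ref{local}(2), the $R_\q$-module $\HH_{\q R_\q}^i(X_\q)$ has finite length for every $i<f(\q)$.
It is zero for all but finitely many $i$, so $\HH_{\q R_\q}^{<f(\q)}(X_\q)$ has finite length, say $\ell(X)$.

Suppose that $\ell(X)>0$, that is, $d=\depth X_\q<f(\q)$.
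Since $\Ext_R^d(R/\q,X)_\q\cong\Ext_{R_\q}^d(\kappa(\q),X_\q)$, Remark \ref{depth}(1) provides a morphism $\alpha:(R/\q)[-d]\to X$ for which the induced map $\kappa(\q)\to\HH_{\q R_\q}^d(X_\q)$ is nonzero, hence injective.
Passing to the cone $X'$ of $\alpha$ is an $f$-step.
By the long exact sequence, this step replaces $\HH_{\q R_\q}^d(X_\q)$ by its quotient by $\kappa(\q)$, and leaves $\HH_{\q R_\q}^i(X_\q)$ unchanged for $i\ne d$.
Thus $\ell(X')=\ell(X)-1$.

After $\ell(X)$ such steps we reach a complex $X''$ with $\depth X''_\q\ge f(\q)$, and $\B_f(X'')\subseteq W$ by Remark \ref{stay}.
Lemma \ref{generic} gives $s\notin\q$ such that
$$
\depth X''_\p\ge f(\q)+\height\p/\q\ge f(\p)\quad\text{for all }\p\in\V(\q)\setminus\V(s).
$$
Therefore $\B_f(X'')$ lies in $W'\cup\V(\q+(s))$.
This is a closed subset of $W$ not containing $\q$, so the induction hypothesis applies to $X''$.
\end{proof}

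The annihilator theorem follows by applying the proposition to a suitable function.

\begin{thm}\label{main}
Suppose that $R$ is CM-excellent.
For $X\in\db(R)$, $n\in\ZZ$ and specialization-closed subsets $Y,Z$ of $\spec R$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$\height\p/\q+\depth X_\q\ge n$ whenever $\p,\q$ are prime ideals with $Z\ni\p\supseteq\q\notin Y$.
\item
$\HH_Z^{<n}(X)$ is annihilated by an ideal $\bb$ with $\V(\bb)\subseteq Y$.
\end{enumerate}
Moreover, the ideal $\bb$ can be chosen to depend only on $X$ and $Y$.
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1):
Let $Z\ni\p\supseteq\q\notin Y$, and pick $b\in\bb\setminus\q$.
A power of $b$ annihilates $\HH_{\p R_\p}^{<n}(X_\p)$ by Lemma \ref{points}(1).
Lemma \ref{local}(1), applied over $R_\p$, gives the inequality.

(1) $\Rightarrow$ (2):
With the convention $\inf\emptyset=\infty$, put
$$
f(\p)=\inf\{\height\p/\q+\depth X_\q\mid\p\supseteq\q\notin Y\}.
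$$
As $R$ is catenary, $\height\p'/\q=\height\p'/\p+\height\p/\q$ for $\p'\supseteq\p\supseteq\q$, and so $f$ is comonotone.
If $\p\notin Y$, then taking $\q=\p$ shows $f(\p)\le\depth X_\p$.
Thus $\B_f(X)\subseteq Y$.
Proposition \ref{key} yields $f$-steps
$$
(R/\q_i)[-d_i]\to X_{i-1}\to X_i\rightsquigarrow\qquad(1\le i\le r)
$$
with $X_0=X$ and $\B_f(X_r)=\emptyset$.
Each $\q_i$ is in $Y$ by Remark \ref{stay}.
So the ideal $\bb=\q_1\cdots\q_r$ (which is $R$ if $r=0$) satisfies $\V(\bb)\subseteq Y$, and it was constructed without reference to $Z$ or $n$.

By (1), we have $\depth(X_r)_\p\ge f(\p)\ge n$ for all $\p\in Z$.
Hence $\HH_Z^{<n}(X_r)=0$ by Lemma \ref{points}(2).
In the exact sequence
$$
\HH_Z^{<n}((R/\q_i)[-d_i])\to\HH_Z^{<n}(X_{i-1})\to\HH_Z^{<n}(X_i)
$$
the first term is annihilated by $\q_i$.
By descending induction on $i$, the ideal $\q_i\cdots\q_r$ annihilates $\HH_Z^{<n}(X_{i-1})$.
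In particular, $\bb\HH_Z^{<n}(X)=0$.
\end{proof}

We end the section with comments on the hypotheses and on earlier results.

\begin{rem}
\begin{enumerate}[(1)]
\item
The implication (2) $\Rightarrow$ (1) was proved for every noetherian ring; for modules this is in \cite{F}.
In the converse, (C2) enters only through Lemma \ref{local}(2), and (C3) only through Lemma \ref{generic}.
\item
Taking $X$ to be a module, we obtain a proof of \cite[Theorem 1.1]{K} without Cousin complexes.
The complexes $X_i$ need not be modules even then, so working in $\db(R)$ is what makes the induction possible.
\item
For modules, the independence of $\bb$ from $Z$ and $n$ is known.
It follows from \cite[Theorem 3.1]{K}, which improves a theorem of Raghavan \cite{R} and also controls the dependence on $Y$.
\end{enumerate}
\end{rem}

\section{Classification of $t$-structures in arbitrary Krull dimension}

In this section we deduce Theorem \ref{i2} from Proposition \ref{key}.
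We first recall the notions in its statement from \cite{BBD,AJS}.

\begin{dfn}
\begin{enumerate}[(1)]
\item
Let $\X,\Y$ be strictly full subcategories of $\db(R)$ with $\X[1]\subseteq\X$, $\Y[-1]\subseteq\Y$ and $\Hom(\X,\Y)=0$.
They are the {\em aisle} and the {\em coaisle} of a {\em $t$-structure} if every $X\in\db(R)$ fits into an exact triangle $T\to X\to C\rightsquigarrow$ with $T\in\X$ and $C\in\Y$.
In this case $\X=\{T\mid\Hom(T,\Y)=0\}$ and $\Y=\{C\mid\Hom(\X,C)=0\}$.
\item
An {\em sp-filtration} $\phi$ is a descending chain $\cdots\supseteq\phi(i)\supseteq\phi(i+1)\supseteq\cdots$ of specialization-closed subsets of $\spec R$, indexed by $\ZZ$.
It satisfies the {\em weak Cousin condition} if $\p\in\phi(i+1)$ implies $\q\in\phi(i)$ whenever $\p\supseteq\q$ and $\height\p/\q=1$.
\item
For an sp-filtration $\phi$, put $f_\phi(\p)=\sup\{i+1\mid\p\in\phi(i)\}$, as in \cite[Section 4]{T}.
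Thus $\p\in\phi(i)$ if and only if $i<f_\phi(\p)$.
We set
\begin{align*}
\A(\phi)&=\{T\in\db(R)\mid\supp\HH^i(T)\subseteq\phi(i)\text{ for every }i\},\\
\CC(\phi)&=\{C\in\db(R)\mid\depth C_\p\ge f_\phi(\p)\text{ for every }\p\}.
\end{align*}
\end{enumerate}
\end{dfn}

Orthogonality is governed by the following form of a formula of Foxby \cite{Fo}.

\begin{lem}\label{orth}
For $T,C\in\db(R)$, one has $\inf\rhom_R(T,C)>0$ if and only if $\sup T_\p<\depth C_\p$ for all $\p\in\spec R$.
In particular, $\Hom(\A(\phi),\CC(\phi))=0$ for every sp-filtration $\phi$.
\end{lem}

\begin{proof}
Put $L=\rhom_R(T,C)$.
By Remark \ref{depth}(2), $\inf L$ is the infimum of the numbers $\depth L_\p$.
We have
$$
\rhom_{R_\p}(\kappa(\p),L_\p)\cong\rhom_{R_\p}(\kappa(\p)\ltensor_{R_\p}T_\p,C_\p).
$$
The complex $\kappa(\p)\ltensor_{R_\p}T_\p$ is a direct sum of shifts of $\kappa(\p)$, and its supremum is $\sup T_\p$ by Nakayama's lemma.
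Hence $\depth L_\p=\depth C_\p-\sup T_\p$, and the assertions follow.
\end{proof}

We can now prove the classification.

\begin{thm}\label{class}
Let $R$ be CM-excellent.
Then $\phi\mapsto\A(\phi)$ is a bijection from the sp-filtrations of $\spec R$ satisfying the weak Cousin condition to the aisles in $\db(R)$.
The filtration is recovered as $\phi(i)=\{\p\mid(R/\p)[-i]\in\A(\phi)\}$.
\end{thm}

\begin{proof}
The last formula is clear from the definition, and it shows injectivity.

Let $\phi$ satisfy the weak Cousin condition, and let $\p\supseteq\q$ be prime ideals with $h=\height\p/\q$.
Descending a chain of length $h$ shows that $\p\in\phi(i)$ implies $\q\in\phi(i-h)$.
So $f_\phi$ is comonotone.
By Proposition \ref{key}, any $X\in\db(R)$ is carried by $f_\phi$-steps to some $C\in\CC(\phi)$.
Complete the composite morphism to an exact triangle $T\to X\to C\rightsquigarrow$.
By the octahedral axiom, $T$ is an iterated extension of complexes $(R/\q)[-d]$ with $d<f_\phi(\q)$, that is, with $\q\in\phi(d)$.
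Hence $T\in\A(\phi)$.
Clearly $\A(\phi)[1]\subseteq\A(\phi)$ and $\CC(\phi)[-1]\subseteq\CC(\phi)$, so Lemma \ref{orth} shows that $\A(\phi)$ is an aisle, with coaisle $\CC(\phi)$.

Conversely, let $\X$ be an aisle with coaisle $\Y$, and put $\phi(i)=\bigcup_{T\in\X}\supp\HH^i(T)$.
As $\X[1]\subseteq\X$, this is an sp-filtration, and $\inf\rhom_R(T,C)>0$ for all $T\in\X$ and $C\in\Y$.
Lemma \ref{orth} gives first $\Y\subseteq\CC(\phi)$, and then $\Hom(\A(\phi),\Y)=0$.
Thus $\A(\phi)\subseteq\X$, and the opposite inclusion holds by the choice of $\phi$.

It remains to verify the weak Cousin condition for this $\phi$.
Suppose that $\p\supseteq\q$, $\height\p/\q=1$, $\p\in\phi(i+1)$ and $\q\notin\phi(i)$.
Take an exact triangle $T\xrightarrow{\alpha}(R/\q)[-i]\to C\rightsquigarrow$ with $T\in\X$ and $C\in\Y$.
Since $\sup T_\q<i$, we have $\alpha_\q=0$, so $s\alpha=0$ for some $s\notin\q$.
Let $D$ be the one-dimensional local domain $(R/\q)_\p$.
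Since $\depth C_\p>i+1$, the morphism $\alpha$ induces a surjection
$$
\HH_{\p R_\p}^{i+1}(T_\p)\to\HH_{\p R_\p}^1(D)=\kappa(\q)/D.
$$
So $s$ annihilates $\kappa(\q)/D$.
This is impossible, because that module is nonzero and multiplication by $s$ on it is surjective.
\end{proof}

Finally, we indicate which part of the theorem goes beyond the literature.

\begin{rem}
The last two paragraphs of the proof work over any noetherian ring.
Their conclusion is known \cite{St,AJS}, and we included a proof for completeness.
What is added to \cite{T} is that $\A(\phi)$ is an aisle even when $\dim R=\infty$.
In \cite{T}, finite dimension is needed for an induction on the length of $\phi$; it is also assumed in the extension to schemes in \cite{CLMP}.
\end{rem}

\end{document}
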